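\documentclass[english]{amsart}
\usepackage{babel}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newcommand\Aut{{\rm Aut}}
\newcommand\Hol{{\rm Hol}}
\newcommand\Alb{{\rm Alb}}
\newcommand\tr{{\rm tr}}
\newcommand\pr{{\rm pr}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fb{{\mathfrak b}}
\newcommand\sE{{\mathcal E}}
\newcommand\sH{{\mathcal H}}
\newcommand\sO{{\mathcal O}}
\newcommand\sC{{\mathcal C}}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\title{Holomorphic maps of arbitrary rank into non-uniruled K\"ahler spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the compact families of holomorphic maps, of any rank, whose images sweep out a non-uniruled variety $Y$. Such a family is a surjective map $X\times T\to Y$. We show that its Stein factorization, divided by a complex torus, is bimeromorphic to a product $X_0\times T_0$. For families of surjective maps this is the known description by tori, due to Horst, Hwang, Kebekus and Peternell. For maps of smaller rank it appears to be new even for projective varieties. It gives the structure and the dimension of every component of $\Hol(X,Y)$ when $Y$ is a compact K\"ahler manifold without rational curves. The proof finds the torus in the first cohomology of the fibers of $X\times T\to Y$. An example shows that the theorem fails for $Y=\bP^1$.
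\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the deformation theory of holomorphic maps which need not be surjective. We write $\Hol(X,Y)$ for the reduced space of holomorphic maps from $X$ to $Y$. A family of such maps with compact parameter space $T$ is a holomorphic map $X\times T\to Y$, and we may replace $Y$ by its image. A {\it fibration} is a surjective holomorphic map with connected fibers between normal compact spaces. Our main result is the following.

\begin{theorem}\label{main}
Let $X$ and $T$ be compact K\"ahler manifolds, and let $F:X\times T\to Y$ be a surjective holomorphic map onto a compact complex space which is not uniruled. Let $X\times T\to Z\to Y$ be the Stein factorization, and let $A$ be the complex torus $\Aut^0(Z)$. Then there is a commutative diagram
$$\xymatrix{X\times T\ar[r]\ar[d] & Z\ar[r]\ar[d]^{\pi} & Y\\ X_0\times T_0\ar[r] & Z/A &}$$
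where
\begin{enumerate}
\item the left arrow is the product of two fibrations $X\to X_0$ and $T\to T_0$, and
\item the holomorphic map $X_0\times T_0\to Z/A$ is bimeromorphic.
\end{enumerate}
\end{theorem}

Call a fibration of $X\times T$ {\it split} if its general fiber is the product of a subvariety of $X$ and a subvariety of $T$. Theorem \ref{main} says that $X\times T\to Z/A$ is split. It can be made explicit. If a torus $A$ acts freely on spaces $X'$ and $T'$, let $X'\times^AT'$ be the quotient of $X'\times T'$ by the antidiagonal action.

\begin{theorem}\label{explicit}
In Theorem \ref{main}, after replacing $X$ and $T$ by finite unramified coverings, $F$ factors as
$$X\times T\xrightarrow{\ [g,h]\ }X'\times^AT'\xrightarrow{\ q\ }Y.$$
Here $X'$ and $T'$ are normal compact spaces with a free action of $A$, the maps $g:X\to X'$ and $h:T\to T'$ are holomorphic, $[g,h]$ is surjective, and $q$ is holomorphic and generically finite.
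\end{theorem}

Without rational curves, the hypotheses hold for every component of $\Hol(X,Y)$.

\begin{corollary}\label{hol}
Let $X$ and $Y$ be compact K\"ahler manifolds, and assume that $Y$ contains no rational curve. Let $H$ be an irreducible component of $\Hol(X,Y)$, and let $Y_H$ be the union of the images of its members. Then there is a finite map $q:Z\to Y_H$ with the following properties, where $A$ is the torus $\Aut^0(Z)$ and $\pi:Z\to Z/A$ is the quotient.
\begin{enumerate}
\item Every $f\in H$ has a lift $\hat f:X\to Z$ such that $q\circ g\circ\hat f\in H$ for all $g\in A$.
\item For this lift, $\dim H=\dim Y_H-\dim\pi(\hat f(X))$.
\end{enumerate}
If moreover every holomorphic map from a complex torus to $Y$ is constant, for example if $Y$ is hyperbolic, then $\dim H+\dim f(X)=\dim Y_H\le\dim Y$.
\end{corollary}

\begin{corollary}\label{simply}
Let $Y$ be a compact K\"ahler manifold with $\kappa(Y)\ge0$. Assume that $\pi_1(Y)$ is finite or that the Euler number of $Y$ is non-zero. Then every surjective holomorphic map from a product of two compact K\"ahler manifolds to $Y$ is a product of two fibrations followed by a generically finite map.
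\end{corollary}

When the maps $F(\cdot,t)$ are surjective, $T_0$ is a point and the family comes from a torus acting on a finite covering of $Y$. This case is known in a wide range of situations. Horst \cite{Ho87} treated compact families of finite maps. Hwang, Kebekus and Peternell \cite{HKP06} determined the whole deformation space, with its scheme structure, for projective non-uniruled targets. Hwang and Peternell \cite{HP07} did the same for K\"ahler targets with $\kappa\ge0$. In \cite{HKP06} a deformation is regarded as a multivalued vector field on $Y$, and in \cite{HP07} one deforms the orbits of a torus acting on $X$. Neither is available for a map of smaller rank. Such maps have been studied for locally symmetric and for hyperbolic targets by means of negative curvature, see \cite{Su76}, \cite{Ur81}, \cite{No92}. Theorem \ref{main} needs no assumption on the rank, on curvature, or on the singularities of $Y$.

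Our approach is to study the fibers $W$ of a fibration $G:X\times T\to B$. The vectors $dG(u,0)$, for $(u,v)$ tangent to $W$, span a subspace $\fa$ of the tangent space of $B$. Its dual $Q$ embeds in $H^0(W,\Omega^1_W)$ and is seminegative for the Hodge metric. As in \cite{HKP06}, non-uniruledness gives the opposite sign, so $Q$ is flat. The main point is then to show that part of $Q$ has trivial monodromy. For this we average the projection onto $T_X$ over the fibers, which gives endomorphisms $\varepsilon_\lambda$ of $Q$ (Construction \ref{constr}), and prove:

\begin{theorem}\label{key}
Let $G:X\times T\dashrightarrow B$ be an almost holomorphic fibration which is not split. Suppose that $Q$ is invariant under the Gauss--Manin connection and that the $\varepsilon_\lambda$ are parallel. Then $\fa=Q^*$ has a non-zero parallel section over a dense Zariski open subset of $B$.
\end{theorem}

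Theorem \ref{key} is proved in Section 3. In Section 4 we apply it to $B=Z/A$, where it would produce a vector field on $Z$ not coming from $A$.

A non-compact family leads to a meromorphic map $X\times T\dashrightarrow Y$. We call the family {\it effective} if $t\mapsto F(\cdot,t)$ is not constant on any positive-dimensional subvariety through a general point of $T$. Put $q(X)=h^0(X,\Omega^1_X)$.

\begin{theorem}\label{mero}
Let $X,T$ be compact K\"ahler manifolds, and let $F:X\times T\dashrightarrow Y$ be a dominant meromorphic map to a normal compact non-uniruled space of dimension $n$.
\begin{enumerate}
\item If $Y$ contains no uniruled divisor, then $X\times T\dashrightarrow Z/A$ is almost holomorphic and split, where $Z$ and $A$ are defined as in Theorem \ref{main}.
\item Let $Y$ be a K\"ahler manifold, and let the family be effective, with general member of rank $k$. Then $\dim T+k\le n+q(X)$. If $\kappa(Y)\ge0$, then also $\dim T+k\le 2n-\kappa(Y)$.
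\end{enumerate}
\end{theorem}

Two things are not proved here. We do not know whether (1) holds for all non-uniruled $Y$, even for K3 surfaces. So for general non-compact families we obtain only the bounds in (2). Also, unlike \cite{HKP06} and \cite{HP07}, we say nothing about the non-reduced structure of $\Hol(X,Y)$. Section 6 shows that non-uniruledness cannot be dropped from Theorem \ref{main}.

\section{Preliminaries}

Manifolds are connected, and the complex spaces $Y,Z,B$ are reduced and irreducible. A compact space dominated by a compact K\"ahler manifold belongs to Fujiki's class $\sC$. It has a modification which is a compact K\"ahler manifold, and {\it resolution} will mean such a modification. A meromorphic fibration is {\it almost holomorphic} if it is holomorphic and proper over a dense Zariski open subset of the base.

We use the following form of Miyaoka's semipositivity theorem. For projective manifolds it follows from \cite{BDPP13} and \cite{CP19}. For K\"ahler manifolds it follows from the preprints \cite[Theorem 1.1]{Ou25} and \cite[Theorem 1.4]{CP25}.

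\begin{proposition}\label{semipos}
Let $Y$ be a compact K\"ahler manifold which is not uniruled. Then the determinant of every torsion-free quotient of $\Omega^1_Y$ is pseudo-effective.
\end{proposition}

The next statement is due to Fujiki \cite{Fu78} and Lieberman \cite{Li78} for manifolds. It extends to normal spaces by equivariant desingularization and Blanchard's lemma.

\begin{proposition}\label{aut}
Let $Z$ be a normal compact space of class $\sC$ which is not uniruled, and let $\tilde Z$ be a resolution. Then $A=\Aut^0(Z)$ is a complex torus and $A\to\Alb(\tilde Z)$ has finite kernel. Thus for a basis $v_1,\dots,v_l$ of $H^0(Z,T_Z)$ there are holomorphic $1$-forms $\eta_i$ on $\tilde Z$ with $\eta_i(v_j)=\delta_{ij}$.
\end{proposition}

The stabilizers of $A$ are finite, and they are trivial on a dense Zariski open set. The quotient $Z/A$ is a normal compact complex space \cite{Hm63}.

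\begin{lemma}\label{rigid}
Let $G:X\times T\to B$ be holomorphic, with $X,T$ compact manifolds. The Stein factorizations $X\to X_0$ of $G(\cdot,t)$ and $T\to T_0$ of $G(x,\cdot)$ do not depend on $t$ and $x$, and $G$ factors through $X_0\times T_0$. The map $X_0\times T_0\to B$ is generically finite onto its image if and only if the connected components of a general fiber of $G$ are products.
\end{lemma}

\begin{proof}
Let $X_1\subset X$ be a connected compact analytic set. The set of $t$ for which $G(X_1\times\{t\})$ is a point is closed. It is also open, because points of $B$ have Stein neighborhoods. This gives the independence. So $G$ is constant on the fibers of $X\times T\to X_0\times T_0$, and it descends by normality. If a component of a fiber of $G$ is a product, both factors are contracted, so it is a fiber of $X\times T\to X_0\times T_0$. The last assertion follows.
\end{proof}

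\begin{lemma}[\cite{GR56}]\label{psh}
Let $Z$ be a normal compact space and $S\subset Z$ an analytic subset of codimension at least $2$. Then every plurisubharmonic function on $Z\setminus S$ is constant.
\end{lemma}

\begin{lemma}\label{slices}
Let $M^\circ\subset X\times T$ be a dense Zariski open subset. A local system on $M^\circ$ which is trivial on all slices $M^\circ\cap(\{x\}\times T)$ and $M^\circ\cap(X\times\{t\})$ is trivial.
\end{lemma}

\begin{proof}
The fibers of $\pr_X:M^\circ\to X$ are connected, and a path in one fiber persists in the nearby fibers. So the local system is pulled back from $\pr_X(M^\circ)$. A non-empty slice $M^\circ\cap(X\times\{t\})$ is a dense Zariski open subset of $X$. Its fundamental group therefore surjects onto that of $\pr_X(M^\circ)$.
\end{proof}

\section{Proof of Theorem \ref{key}}

Put $M=X\times T$, and let $G:M\dashrightarrow B$ be an almost holomorphic fibration with general fiber of dimension $w>0$. Choose a smooth dense Zariski open set $B^\circ$ such that $G:M^\circ=G^{-1}(B^\circ)\to B^\circ$ is a proper submersion. Its fibers are denoted by $W_b$ or $W$. We shrink $B^\circ$ whenever necessary.

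Let $P:T_M\to T_M$ be the projection onto $T_X$. For a $1$-form $s$ put $s'=s\circ P$ and $s''=s-s'$. Fix K\"ahler forms $\omega_X,\omega_T$, and for $\lambda>0$ put
$$\omega_\lambda=\omega_X+\lambda\omega_T,\qquad V(\lambda)=\int_W\omega_\lambda^w .$$
Let $\sH^{1,0}\subset\sH$ be the Hodge bundle in the first cohomology of the fibers, and $\nabla$ the Gauss--Manin connection. The Hermitian form
$$\langle\sigma,\tau\rangle=\sqrt{-1}\int_W\sigma\wedge\bar\tau\wedge\omega_1^{w-1}$$
is parallel on $\sH$ and positive definite on $\sH^{1,0}$.

\begin{construction}\label{constr}
Define holomorphic bundle maps on $B^\circ$ by
\begin{align*}
a&:\Omega^1_B\to\sH^{1,0}, & a(\xi)&=(G^*\xi)'|_W,\\
e_\lambda&:\Omega^1_B\to\Omega^1_B, & e_\lambda(\xi)&=V(\lambda)^{-1}\,G_*\big((G^*\xi)'\wedge\omega_\lambda^w\big).
\end{align*}
Here $G_*$ is integration along the fibers. It commutes with $d$ and $\bar\partial$, so $e_\lambda(\xi)$ is holomorphic when $\xi$ is.

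Let $N=\ker a$. It extends to a coherent subsheaf of $\Omega^1_{\tilde B}$ on a resolution $\tilde B$. Indeed, let $\tilde G:\tilde M\to\tilde B$ be a smooth model of $G$. The operation $s\mapsto s'$ has poles bounded by a divisor $D$ on $\tilde M$, and $N$ is generically the kernel of $\Omega^1_{\tilde B}\to\tilde G_*(\Omega^1_{\tilde M/\tilde B}(D))$.

So we may assume that $a$ has constant rank. We identify $Q=\Omega^1_B/N$ with the image of $a$, and put $\fa=N^\perp=Q^*\subset T_B$. The space $\fa_b$ is spanned by the vectors $dG(Pu)$, for $u$ tangent to $W_b$ at any of its points. By Lemma \ref{trace}(1) below, $e_\lambda$ induces an endomorphism $\varepsilon_\lambda$ of $Q$.
\end{construction}

Let $s$ be a holomorphic $1$-form on $G^{-1}(U)$, with $U\subset B^\circ$ open. It is closed on the fibers, since they are compact K\"ahler. For a tangent vector $v$ of $U$ and any lift $\tilde v$, Cartan's formula gives
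\begin{equation}\label{gm}
\nabla_v[s|_W]=[(\iota_{\tilde v}ds)|_W].
\end{equation}
As $ds|_W=0$, the form $(\iota_{\tilde v}ds)|_W$ does not depend on the lift. Hence it is holomorphic.

The following lemma is an instance of the negativity of kernels of Kodaira--Spencer maps \cite{Zu00}.

\begin{lemma}\label{curv}
Let $\sigma_1,\dots,\sigma_r$ be a local holomorphic frame of $Q$, with Gram matrix $g=(\langle\sigma_j,\sigma_k\rangle)$. Then $\log\det g$ is plurisubharmonic. If it is pluriharmonic, then $Q$ is invariant under $\nabla$.
\end{lemma}

\begin{proof}
Sections of $Q$ are restrictions of holomorphic forms $(G^*\xi)'$. So $\nabla_v\sigma_j\in\sH^{1,0}$ by (\ref{gm}). After a change of frame we may assume that, at a given point, $g$ is the identity and all $\nabla_v\sigma_j$ are orthogonal to $Q$. At that point
$$\partial_v\partial_{\bar v}\log\det g=\sum_j\langle\nabla_v\sigma_j,\nabla_v\sigma_j\rangle .$$
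The right side is non-negative, and it vanishes only if all $\nabla_v\sigma_j$ do.
\end{proof}

\begin{lemma}\label{trace}
\begin{enumerate}
\item For a section $\xi$ of $N$ we have $(G^*\xi)'=G^*(e_\lambda\xi)$. The form $e_\lambda\xi$ lies in $N$ and does not depend on $\lambda$.
\item $\tr\,e_\lambda=\dim X-w+\lambda V'(\lambda)/V(\lambda)$.
\item If $G$ is not split, then $\tr(\varepsilon_\lambda-\varepsilon_\mu)\ne0$ for some $\lambda,\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The form $(G^*\xi)'$ vanishes on the fibers, which are compact and connected. So it equals $G^*\xi_1$ for some $\xi_1$. The projection formula gives $e_\lambda\xi=\xi_1$. Since $(G^*\xi_1)'=G^*\xi_1$, we have $a(\xi_1)=0$.

(2) Let $\delta$ be the derivation of the algebra of smooth forms on $M$ which is linear over functions, equals $s\mapsto s'$ on $(1,0)$-forms, and is zero on $(0,1)$-forms. On forms of top degree it is multiplication by $\dim X$. Also $\delta\omega_X=\omega_X$ and $\delta\omega_T=0$, so
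$$\delta(\omega_\lambda^w)=w\,\omega_\lambda^w-\lambda\,\partial_\lambda(\omega_\lambda^w).$$
Let $\nu$ be a form of top degree on $B^\circ$ with compact support. Writing $\nu$ in coordinates and using the projection formula, we find
$$G_*(\delta(G^*\nu)\wedge\omega_\lambda^w)=V(\lambda)\,(\tr\,e_\lambda)\,\nu .$$
Apply $\delta$ to $G^*\nu\wedge\omega_\lambda^w$ and integrate over $M$. This gives
$$\dim X\cdot V\int\nu=V\int(\tr\,e_\lambda)\,\nu+(wV-\lambda V')\int\nu .$$
Since $\nu$ is arbitrary, (2) follows.

(3) By (1), $\tr(\varepsilon_\lambda-\varepsilon_\mu)=\tr\,e_\lambda-\tr\,e_\mu$. If this is always zero, then the polynomial $V$ is a monomial by (2). Let $k=\dim\pr_X(W)$ and $l=\dim\pr_T(W)$. At a general point of $W$ the form $\omega_X|_W$ has rank $k$, and $\omega_T$ is positive on its kernel. So $\int_W\omega_X^k\wedge\omega_T^{w-k}>0$, and $\lambda^{w-k}$ occurs in $V$. By symmetry $\lambda^l$ occurs in $V$. Hence $k+l=w$, and $W=\pr_X(W)\times\pr_T(W)$.
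\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Choose $\lambda,\mu$ as in Lemma \ref{trace}(3), and put $\varepsilon=\varepsilon_\lambda-\varepsilon_\mu\ne0$. Let $\mathbb U$ be the local system of parallel sections of $Q$. We show that its non-zero subsystem $\varepsilon\mathbb U$ is trivial. This suffices, because a parallel section $\sigma_0$ of $Q$ gives the parallel section $\langle\cdot,\sigma_0\rangle$ of $Q^*$.

\medskip\noindent{\it Step 1: closed forms.} For fibrations by curves, the lifting of parallel sections to closed forms appears in \cite{PT20}. Here we need a normalized lift. Let $\sigma$ be a local section of $\mathbb U$, represented by a $1$-form $\xi$, and put
$$\varphi_\lambda(\sigma)=(G^*\xi)'-G^*(e_\lambda\xi).$$
By Lemma \ref{trace}(1) this depends only on $\sigma$. Its class on the fibers is $\sigma$, and $G_*(\varphi_\lambda(\sigma)\wedge\omega_\lambda^w)=0$.

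The form $\varphi_\lambda(\sigma)$ is closed. Indeed, by (\ref{gm}) the holomorphic form $(\iota_{\tilde v}d\varphi_\lambda(\sigma))|_W$ has class $\nabla_v\sigma=0$, so it vanishes. Hence $d\varphi_\lambda(\sigma)=G^*\tau$ for a $2$-form $\tau$, and
$$V(\lambda)\,\tau=G_*\big(d\varphi_\lambda(\sigma)\wedge\omega_\lambda^w\big)=d\,G_*\big(\varphi_\lambda(\sigma)\wedge\omega_\lambda^w\big)=0 .$$

Now put $\psi(\sigma)=(e_\lambda-e_\mu)\xi$. This $1$-form depends only on $\sigma$. It is closed, since $G^*\psi(\sigma)=\varphi_\mu(\sigma)-\varphi_\lambda(\sigma)$. Its class in $Q$ is the parallel section $\varepsilon\sigma$. For $\zeta=\psi(\sigma)$ we therefore have $(G^*\zeta)'=\varphi_\lambda(\varepsilon\sigma)+G^*(e_\lambda\zeta)$, and so
\begin{equation}\label{dz}
d(G^*\zeta)'=-d(G^*\zeta)''=G^*d(e_\lambda\zeta).
\end{equation}

\medskip\noindent{\it Step 2: mixed forms.} Let $\fb\subset T_B$ be the smallest involutive subsheaf containing $\fa$. After shrinking $B^\circ$ it is a subbundle. Let $L\subset N$ be its conormal bundle. Call a local holomorphic $2$-form $\tau$ on $B^\circ$ {\it mixed} if $G^*\tau$ is a section of $\Omega^1_X\wedge\Omega^1_T$.

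{\it Every closed mixed form $\tau$ is a section of $\bigwedge^2L$.} To see this, note that $\kappa=G^*\tau$ satisfies
$$\kappa(Pu,v)+\kappa(u,Pv)=\kappa(u,v).$$
If $u$ is tangent to a fiber, then $\kappa(u,\cdot)=0$, so $\kappa(Pu,\cdot)=0$. Thus $\fa$ lies in the kernel of $\tau$. The vector fields in the kernel of a closed form are closed under brackets, so $\fb$ lies in the kernel as well.

Let $f$ be a local first integral of $\fb$. By Lemma \ref{trace}(1), $(G^*df)'=G^*\xi$ with $\xi$ in $N$. The form $G^*d\xi$ is the matrix of second derivatives $\partial^2(f\circ G)/\partial t_j\partial x_i$, so $d\xi$ is closed and mixed. Hence $d\xi$ vanishes on $\fb$, and the sections of $\fb$ killed by $\xi$ are closed under brackets. They include $\fa$, so $\xi$ is a section of $L$. It follows that
$$G^*L=L'\oplus L'',\qquad L'\subset\Omega^1_X,\quad L''\subset\Omega^1_T,$$
where $L'$ is spanned by the forms $(G^*df)'$ and $L''$ by the forms $(G^*df)''$.

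By (\ref{dz}), the closed form $d(e_\lambda\zeta)$ is mixed too. Indeed, $d(G^*\zeta)'$ has no component in $\Omega^2_T$, and $d(G^*\zeta)''$ has none in $\Omega^2_X$. So if $s$ is $(G^*df)'$ or $(G^*\zeta)'$, then $ds$ is a section of $L'\wedge L''$. Contracting with a coordinate field $\partial/\partial t_j$ of $T$, we obtain
\begin{equation}\label{dt}
\partial s/\partial t_j\in L'.
\end{equation}

\medskip\noindent{\it Step 3: monodromy.} Consider a slice $M^\circ\cap(\{x\}\times T)$. By (\ref{dt}) for the forms $(G^*df)'$, the subspace $L'_{(x,t)}\subset T^*_xX$ does not depend on $t$. By (\ref{dt}) for $(G^*\zeta)'$, this form is locally constant modulo $L'$ along the slice.

Let $\gamma$ be a loop in the slice, based at $p$. Let $\sigma^\gamma$ be the continuation of $\sigma$ along $G(\gamma)$, and put $\zeta_0=\psi(\sigma^\gamma-\sigma)$. Then $(G^*\zeta_0)'$ lies in $L'$ at $p$. Moving $\gamma$ slightly shows that the same holds at all points near $p$. Now $L'\subset G^*\Omega^1_B$ vanishes on the fibers. So $a(\zeta_0)$ vanishes on an open subset of the fiber through $p$, hence on the whole fiber. This says that $\varepsilon\sigma^\gamma=\varepsilon\sigma$.

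Thus $G^*(\varepsilon\mathbb U)$ is trivial on every slice $M^\circ\cap(\{x\}\times T)$. The same argument with $L''$ and $(G^*\zeta)''$ applies to the slices $M^\circ\cap(X\times\{t\})$. By Lemma \ref{slices}, $G^*(\varepsilon\mathbb U)$ is trivial. Since $G$ has connected fibers, so is $\varepsilon\mathbb U$.
\end{proof}

\section{Proof of the Main Result}

We prove a statement which will also be used in Section 5.

\begin{proposition}\label{global}
Let $F:M=X\times T\dashrightarrow Z$ be a meromorphic fibration onto a normal compact non-uniruled space. Let $A=\Aut^0(Z)$, with quotient $\pi:Z\to B=Z/A$. Suppose that $F$ is holomorphic and proper over $Z\setminus S$, where $S$ is an $A$-invariant analytic subset of codimension at least $2$. Then $G=\pi\circ F$ is split.
\end{proposition}

\begin{proof}
Suppose that $G$ is not split. We may assume that $S$ contains the singular locus of $Z$. We use the notation of Section 3. Choose $B^\circ$ so small that $Z^\circ=\pi^{-1}(B^\circ)$ is a principal $A$-bundle disjoint from $S$.

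Let $\eta_1,\dots,\eta_l$ be as in Proposition \ref{aut}, and let $\sE\subset\Omega^1_{Z\setminus S}$ be the annihilator of $H^0(Z,T_Z)$. Then
$$\Omega^1_{Z\setminus S}=\sE\oplus\bigoplus_i\sO\,\eta_i,\qquad \sE|_{Z^\circ}=\pi^*\Omega^1_B .$$

\medskip\noindent{\it Step 1: behaviour along divisors.} Consider
$$\hat F:A\times M\dashrightarrow Z,\qquad \hat F(g,p)=g\cdot F(p).$$
It is holomorphic and proper over $Z\setminus S$. Over $Z^\circ$ it is the base change of $G$ by $\pi$. Let $\xi$ be a holomorphic section of $\sE$ on an open set $U\subset Z\setminus S$. The form $\hat F^*\xi$ vanishes in the directions of $A$, so $(\hat F^*\xi)'$ is a well defined holomorphic form on $\hat F^{-1}(U)$. This has two consequences.

First, $(\hat F^*\xi)'$ is bounded over compact subsets of $U$, and the fibers over $Z^\circ$ have constant $\omega_1$-volume. So the function $\langle a(\xi),a(\xi)\rangle$ on $U\cap Z^\circ$ is bounded near every point of $U$.

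Second, $V(\lambda)^{-1}\hat F_*((\hat F^*\xi)'\wedge\omega_\lambda^w)$ is a $\bar\partial$-closed current of type $(1,0)$ on $U$, hence a holomorphic form. On $U\cap Z^\circ$ it equals $(\pi^*e_\lambda)(\xi)$. So $\pi^*e_\lambda$ extends to a holomorphic endomorphism of $\sE$.

\medskip\noindent{\it Step 2: $Q$ is flat.} Let $\tilde Z\to Z$ be a resolution. The sheaf $\pi^*N\oplus\bigoplus\sO\,\eta_i$ extends to a saturated coherent subsheaf of $\Omega^1_{\tilde Z}$. The quotient $\tilde Q$ is torsion-free and agrees generically with $\pi^*Q$. Let $Z^\flat\subset Z\setminus S$ be the open set over which $\tilde Z\to Z$ is an isomorphism and $\tilde Q$ is locally free. Its complement has codimension at least $2$.

On $Z^\flat$ the map $\sE\to\tilde Q$ is surjective. Take a local frame of $\tilde Q$ near a point of $Z^\flat$, and let $g$ be its Gram matrix, defined on $Z^\circ$. By Step 1, $g$ is bounded. By Lemma \ref{curv}, $\log\det g$ is plurisubharmonic, so it extends plurisubharmonically across $Z^\flat\setminus Z^\circ$.

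By Proposition \ref{semipos}, $\det\tilde Q$ has a singular metric with semipositive curvature. Write the squared norm of the determinant of our frame in this metric as $e^{-\phi}$, with $\phi$ plurisubharmonic. The sum $\log\det g+\phi$ does not depend on the frame. It is a plurisubharmonic function on $Z^\flat$, so it is constant by Lemma \ref{psh}. Therefore $\log\det g$ is pluriharmonic on $Z^\flat$.

By Lemma \ref{curv}, $Q$ is invariant under $\nabla$, so it is a unitary flat bundle. Moreover $\det g$ is locally bounded away from zero on $Z^\flat$. Hence both $g$ and $g^{-1}$ are locally bounded on $Z^\flat$.

\medskip\noindent{\it Step 3: $\varepsilon_\lambda$ is parallel.} By Step 1, $\pi^*\varepsilon_\lambda$ extends to a holomorphic endomorphism of $\tilde Q$ on $Z^\flat$. So its squared norm is locally bounded on $Z^\flat$. In a parallel unitary frame on $Z^\circ$, this squared norm is the sum of the squared absolute values of the holomorphic matrix entries. It thus extends to a plurisubharmonic function on $Z^\flat$, which is constant by Lemma \ref{psh}. Hence the matrix entries are constant.

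\medskip\noindent{\it Step 4: conclusion.} Theorem \ref{key} now gives a non-zero parallel section of $Q^*$, after shrinking $B^\circ$. Its pull-back $v$ has constant norm. By Step 2 it is locally bounded on $Z^\flat$, so it extends to a section of $\tilde Q^*\subset T_Z$ on $Z^\flat$. By normality it extends to $Z$. Thus $v$ is a non-zero holomorphic vector field on $Z$ with $\eta_i(v)=0$ for all $i$. This contradicts Proposition \ref{aut}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The space $Z$ is finite over $Y$, so it is not uniruled. Apply Proposition \ref{global} with $S=\emptyset$, and then Lemma \ref{rigid}. The map $X_0\times T_0\to Z/A$ is generically finite with connected fibers, so it is bimeromorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Let $R_0$ be the Albanese torus of a resolution of $Z$. The meromorphic map $X\times T\dashrightarrow R_0$ is holomorphic. So we may replace $Z$ by the normalized graph of its Albanese map. The torus $A$ acts on this graph, and by Blanchard's lemma it is still the full group $\Aut^0$. We may thus assume that there is an equivariant holomorphic map $Z\to R_0$.

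Choose an isogeny $R\to R_0$ such that $A\to R_0$ lifts to an embedding $A\subset R$. Put $Z_1=Z\times_{R_0}R$. Then $A$ acts freely on $Z_1$, the quotient $B_1=Z_1/A$ is finite over $Z/A$, and $Z_1=B_1\times_{R/A}R$.

The map $X\times T\to R_0$ has the form $\alpha(x)+\beta(t)$. After finite unramified coverings of $X$ and $T$, the maps $\alpha$ and $\beta$ lift to $R$. Then $F$ lifts to $Z_1$. By Theorem \ref{main}, the components of a general fiber of $X\times T\to B_1$ are products. By Lemma \ref{rigid} this map factors through a generically finite map $X_0\times T_0\to B_1$, where $X_0$ and $T_0$ now refer to the coverings. In particular $\alpha$ and $\beta$ descend to $X_0$ and $T_0$ modulo $A$. Put
$$X'=X_0\times_{R/A}R,\qquad T'=T_0\times_{R/A}R,$$
and let $g$ and $h$ be induced by $\alpha$ and $\beta$. Addition in $R$ identifies $X'\times^AT'$ with $(X_0\times T_0)\times_{R/A}R$. This irreducible space maps generically finitely to $Z_1$, hence to $Y$, and the composition with $[g,h]$ is $F$. Since $F$ is surjective, so is $[g,h]$.
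\end{proof}

\begin{proof}[Proof of Corollary \ref{hol}]
By \cite{Fu82}, $H$ is Zariski open in a compact subvariety of class $\sC$ of the Douady space of $X\times Y$. Let $T$ be a resolution of this subvariety. The evaluation map $X\times T\dashrightarrow Y$ is holomorphic, because $Y$ has no rational curves. Hence $T$ maps bimeromorphically onto $H$. Apply Theorem \ref{main} to $X\times T\to Y_H$, and let $\Phi:X\times T\to Z$ and $q:Z\to Y_H$ be the Stein factorization.

The maps $q\circ g\circ\Phi(\cdot,t)$, for $(g,t)\in A\times T$, form an irreducible family containing $H$. So they all lie in $H$. This proves (1), with $\hat f=\Phi(\cdot,t)$.

Fix $x\in X$. By Lemma \ref{rigid}, a connected subvariety of $T$ contracted by $\Phi(x,\cdot)$ is contracted in $H$. So $\Phi(x,T)$ has dimension $\dim H$. It lies in $A\cdot\Phi(x,T)$, which has dimension $\dim A+\dim T_0$. Conversely, by (1) the image of $A\cdot\Phi(x,T)$ in $Y$ consists of values at $x$ of members of $H$. Therefore
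$$\dim H=\dim A+\dim T_0=\dim Z-\dim X_0 .$$
Since $\dim X_0=\dim\pi(\hat f(X))$, this is (2). If all maps from tori to $Y$ are constant, then $A$ is trivial, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{simply}]
By Theorem \ref{main} it suffices to show that $A$ is trivial. Otherwise a vector field on $Z$ gives a non-zero section of the pull-back of $T_Y$ to $Z$. By \cite[Theorem 1.2]{HP07}, this section comes from a vector field on a finite unramified covering $Y_1$ of $Y$. By Proposition \ref{aut}, that vector field has no zeros and $b_1(Y_1)>0$. So $Y$ has Euler number zero and infinite fundamental group, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{mero}}

Let $M\dashrightarrow Z\to Y$ be the Stein factorization of $F$. Let $\Sigma\subset Z$ be the image of the part of the graph lying over the indeterminacy locus. The map is resolved by blowing up smooth centers in the manifold $M$. So every point of $\Sigma$ lies on a rational curve contained in $\Sigma$. In particular $\Sigma\ne Z$, and the map is holomorphic and proper over $Z\setminus\Sigma$.

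\begin{proof}[Proof of (1)]
The analytic set $S=A\cdot\Sigma$ is covered by rational curves. Since $Z$ is not uniruled and has no uniruled divisor, $S$ has codimension at least $2$. Proposition \ref{global} applies.
\end{proof}

\begin{proof}[Proof of (2)]
Let $p=(x,t)$ be a general point, and let $W$ be the component through $p$ of the fiber of $F$. It is a compact manifold, and $F$ is holomorphic near it. Let $T_1\subset T$ be the component through $t$ of $\{t':(x,t')\in W\}$. Then $\{x'\}\times T_1$ is contracted by $F$ for all $x'$ near $x$, as in Lemma \ref{rigid}. So the family is constant on $T_1$, and $T_1$ is a point. Thus $dF$ is injective on $T_tT$, and
$$d:=\dim T+k-n=\dim\big(dF(T_xX)\cap dF(T_tT)\big)=\dim\pr_T(W).$$
The intersection in this formula equals $dF(P(T_pW))$.

\medskip\noindent{\it The bound $d\le q(X)$.} Let $W^+$ be the component through $p$ of the fiber of $W\to\Alb(X)$. It is smooth, as $p$ is general. It suffices to show that $\pr_T(W^+)$ is a point.

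Let $\omega_Y$ be a K\"ahler form on $Y$, and let $\Theta=F^*\omega_Y$. This is a closed positive current on $M$, smooth near $W$. Its class is $\theta_X+\theta_T+\theta_1$, where $\theta_X$ and $\theta_T$ come from the factors and $\theta_1\in H^1(X)\otimes H^1(T)$. Both $\Theta$ and $\theta_1$ restrict to zero on $W^+$. Hence so does the class $\theta_X+\theta_T$.

The potentials of $\Theta$ are finite at $p$. So we can restrict $\Theta$ to $X\times\{t\}$ and to $\{x\}\times T$, and then pull back to $W^+$ by the two projections. This gives closed positive currents on $W^+$ in the classes $\theta_X$ and $\theta_T$. Their sum has class zero, so both vanish. Near $p$ the second one is the pull-back of $\omega_Y$ by $F(x,\cdot)\circ\pr_T$. Since $F(x,\cdot)$ is an immersion at $t$, the map $\pr_T$ is constant on $W^+$.

\medskip\noindent{\it The bound $d\le n-\kappa(Y)$.} We adapt Bogomolov's argument for line subsheaves of $\Omega^n_M$. Let $s_0,s_1$ be non-zero sections of $K_Y^{m}$. The tensors $F^*s_i$ are holomorphic on $M$. Choose a generically finite map $\rho:\tilde M\to M$ from a compact K\"ahler manifold on which they acquire $m$-th roots $\vartheta_0,\vartheta_1$. These are holomorphic sections of $\rho^*\Omega^n_M$.

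Let $\delta$ be the derivation from the proof of Lemma \ref{trace}. Then $\vartheta_i$ and $\delta\vartheta_i$ define holomorphic forms on $\tilde M$, so they are closed. Write $\vartheta_1=u\,\vartheta_0$, where $u^m$ is the pull-back of $s_1/s_0$. We get
$$du\wedge\vartheta_0=0,\qquad du\wedge\delta\vartheta_0=0 .$$
Applying $\delta$ to the first equation and using the second gives $(du)'\wedge\vartheta_0=0$. Thus $(du)'$ vanishes on the fibers of $F$. Equivalently, $d(s_1/s_0)$ vanishes on $dF(P(T_pW))$. For suitable $m$, the differentials of these ratios span a space of dimension $\kappa(Y)$ at a general point. Hence $d\le n-\kappa(Y)$.
\end{proof}

Both bounds are attained. Let $A$ be a torus and $Y_1,Y_2$ regular manifolds of general type. Take $X=A\times Y_1$, $T=A\times Y_2$ and $Y=A\times Y_1\times Y_2$, and let $F$ add the two torus coordinates.

\section{An example}

\begin{proposition}
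There are compact curves $C,T$ of genus at least $3$ and a fibration $F:C\times T\to\bP^1$ which is non-constant in each variable.
\end{proposition}

Here $Z=\bP^1$, no non-trivial complex torus acts on $Z$, and $F$ is not split. So no torus gives the conclusion of Theorem \ref{main} for $F$.

\begin{proof}
Let $C\subset\bP^2$ be the smooth quartic $x^4=z(y^3-z^3)$. The lines through a point $p\in C$ form the fiber of a $\bP^1$-bundle $\bP(E)\to C$, where $E$ is the kernel of $H^0(K_C)\otimes\sO_C\to K_C$. Sending $(p',p)$ to the line through $p$ and $p'$ defines a holomorphic map $C\times C\to\bP(E)$ over the second factor.

The bundle $E$ is stable \cite{PR88}. By \cite{NS65}, $\bP(E)$ has a unique unitary flat structure. We show that its monodromy is finite.

The map $(y:z)$ makes $C$ a cyclic covering of $\bP^1$ of degree $4$, branched at the vertices of a regular tetrahedron. So a group of order $48$ acts on $C$, and the quotient is $\bP^1$ with branching orders $2,3,12$. This group acts on $\bP(E)$ and preserves the flat structure. The monodromy therefore extends to a homomorphism from the triangle group $\Delta(2,3,12)$ to ${\rm PGL}_2(\bC)$.

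The stabilizer of $(0:1:0)$ has order $12$. It is generated by
$$(x:y:z)\mapsto(\sqrt{-1}\,x:e^{2\pi\sqrt{-1}/3}y:z),$$
which acts with order $4$ on the lines through this point. So the homomorphism factors through $\Delta(2,3,4)$, which is the symmetric group on four letters.

Thus $\bP(E)$ becomes trivial on a finite unramified covering $T\to C$, and we obtain $F:C\times T\to\bP^1$. Each $F(\cdot,t)$ is the projection of degree $3$ from a point of $C$, and these pencils vary with $t$.

Let $Z$ be the curve in the Stein factorization of $F$. As $3$ is prime, either $Z\to\bP^1$ is an isomorphism or all the maps $C\to Z$ are. The second case is impossible, since $\Aut(C)$ is finite and the pencils vary. So $F$ has connected fibers.
\end{proof}

\end{document}
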